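\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
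\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\title{Projective Realizations of K\"ahler Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jiang and Li showed that K\"ahler groups are projective. We extend their theorem to holomorphic maps. A K\"ahler homomorphism whose image has finite index is induced by a morphism of smooth projective varieties, and fibrations are realized by fibrations. An arbitrary K\"ahler homomorphism, and more generally any K\"ahler diagram without oriented cycles, is a retract of a projective one. The only obstruction to projectivity lies in normal abelian subgroups, and we determine it except for one case involving division algebras ramified at $2$. We also find all quivers on which every K\"ahler diagram of epimorphisms is projective.
\end{abstract}

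\section{Introduction}

Following Arapura \cite{Ara}, call a homomorphism \emph{K\"ahler} when it is induced on fundamental groups by a holomorphic map of compact K\"ahler manifolds, and \emph{projective} when it is induced by a morphism of smooth complex projective varieties. Homomorphisms to the trivial group give the usual notions for groups. Jiang and Li \cite[Corollary~B]{JL} have shown that K\"ahler groups are projective, settling a question of Johnson and Rees \cite{JR}. The virtually abelian case was due to Baues and Riesterer \cite{BR}, and the linear case to Claudon \cite{Cla}, after joint work with Campana and Eyssidieux \cite{CCE}.

The same statement for homomorphisms is false. Wang \cite[Theorem~1.1]{Wan} adapted Voisin's construction \cite{Voi} to obtain a K\"ahler homomorphism of virtually abelian groups that is not projective. He also proved that K\"ahler homomorphisms of abelian groups are projective. We show that for arbitrary groups every failure comes from a normal abelian subgroup of a special kind. It is no harder to treat several maps at once.

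Let $I$ be a finite quiver. A \emph{diagram} $\bG$ on $I$ consists of finitely generated groups $G_i$ and a homomorphism $\varphi_a\colon G_i\to G_j$ for each arrow $a\colon i\to j$. A \emph{realization} consists of connected compact K\"ahler manifolds $X_i$, whose universal covers $\wt X_i$ have deck groups $G_i$, and $\varphi_a$-equivariant holomorphic maps $f_a\colon\wt X_i\to\wt X_j$. The diagram is \emph{K\"ahler} if it has a realization, and \emph{projective} if it has one with all $X_i$ projective.

A \emph{module} $M$ over $\bG$ consists of finite-dimensional semisimple $\Q G_i$-modules $M_i$ and $\varphi_a$-equivariant linear maps $\lambda_a\colon M_i\to M_j$. Modules satisfy the Krull--Schmidt theorem. For indecomposable $M$, let $D(M)$ be the division algebra $\End(M)/\rad$. We call an indecomposable module $M$ \emph{exceptional} if
\begin{itemize}
\item $M\otimes\C$ has a nonzero direct summand on which every $G_i$ acts unitarily, and
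\item $D(M)$ contains no CM field, and its centre is not totally real.
\end{itemize}
A \emph{lattice} $\bA\subset\bG$ consists of normal free abelian subgroups $A_i\subset G_i$ of finite rank such that $\varphi_a(A_i)\subset A_j$ and each $A_i\otimes\Q$ is semisimple. It defines a module $\bA_\Q$. It is \emph{split} if there are classes $t_i\in H^1(G_i,A_i\otimes\Q)$ that restrict to the inclusion on $A_i$ and are \emph{compatible}, meaning that $\varphi_a^*t_j=\lambda_at_i$. An \emph{obstruction lattice} is a split lattice $\bA$ such that
\begin{itemize}
\item $\bA_\Q$ is a direct sum of pairwise nonisomorphic exceptional modules, and
\item $\bG/\bA$ has a projective realization on which each $A_i\otimes\C$ underlies a polarizable complex variation of Hodge structure.
\end{itemize}

\begin{thmA}
Let $\bG$ be a K\"ahler diagram on a quiver without oriented cycles.
\begin{enumerate}
\item[(a)] There is an obstruction lattice $\bA\subset\bG$ such that $\bA\rtimes\bG$ is projective. In particular, $\bG$ is a retract of a projective diagram.
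\item[(b)] If $\bG$ has an obstruction lattice with an indecomposable summand $M$ such that $D(M)$ has odd local index at every place above $2$, then $\bG$ is not projective.
\end{enumerate}
\end{thmA}

The zero lattice is an obstruction lattice exactly when $\bG$ is projective. By (a), a nonprojective K\"ahler diagram therefore has a nonzero obstruction lattice, and (b) is a converse. We leave one case undecided, namely that in which every $D(M)$ has even local index at some place above $2$. This case does not affect the following consequences. A \emph{fibration} is a surjective holomorphic map with connected fibres.

\begin{corB}
A K\"ahler homomorphism $\varphi\colon G_1\to G_2$ is projective in each of the following cases.
\begin{enumerate}
\item[(1)] The image of $\varphi$ has finite index.
\item[(2)] The group $G_1$ has no nontrivial normal free abelian subgroup of finite rank.
\item[(3)] The group $G_2$ is nilpotent, or all its normal free abelian subgroups of finite rank are central.
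\end{enumerate}
If $\varphi$ is induced by a fibration of compact K\"ahler manifolds, then it is induced by a fibration of smooth projective varieties.
\end{corB}

The theorem of Jiang and Li is the case $G_2=1$. For several epimorphisms the answer is governed by the Tits form $q(d)=\sum_id_i^2-\sum_{a\colon i\to j}d_id_j$, as in Gabriel's theorem \cite{Gab}. Call a vector $d$ of nonnegative integers \emph{monotone} if $d_i\ge d_j$ for every arrow $i\to j$.

\begin{corC}
Let $I$ be any finite quiver. Every K\"ahler diagram on $I$ with all $\varphi_a$ surjective is projective if and only if $q(d)>0$ for all monotone $d\ne0$.
\end{corC}

The condition holds for all Dynkin quivers. Thus, on fundamental groups, any tower of fibrations and any three fibrations of one manifold can be realized projectively at the same time. For four fibrations this can fail, since $q(2,1,1,1,1)=0$.

Wang's example becomes projective on subgroups of finite index. In general this does not help.

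\begin{corD}
There is an injective K\"ahler homomorphism $G_1\to G_2$ such that no restriction $G_1'\to G_2'$ to subgroups of finite index is projective.
\end{corD}

We rely on two recent preprints: the abelianity theorem of OpenAI \cite{OAI}, and the results of \cite{JL} on the fibre group of a fibration. The statements used are recalled in Section~\ref{sec:geom}. Hacon and Wang \cite[Theorem~1.2]{HaW} have proved that minimal K\"ahler varieties admit algebraic approximations. We do not use their theorem, and our realizations need not be deformations of the given manifolds.

To prove Theorem~A, we first replace the manifolds by larger ones with the same groups. These fibre compatibly over smooth projective varieties, with free abelian kernels on fundamental groups. Twisted first homology turns the resulting extension of diagrams into an extension of modules carrying variations of Hodge structure. A rational polarization of that extension yields a projective realization. Using Hodge groups, we split off the part that is not polarizable and show that each of its indecomposable summands becomes polarizable when doubled. The exceptional summands of odd multiplicity form $\bA$. A parity argument in twisted homology proves (b).

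\section{Enlargements and algebraic reductions}\label{sec:geom}

The fibration used in \cite{JL} has a stack as its base and is defined only over an open substack. Another manifold of the diagram may map into the omitted locus. We construct instead an everywhere defined fibration over a smooth projective variety, at the cost of raising the dimension. All manifolds are connected.

Let $X$ be a compact K\"ahler manifold. An \emph{admissible family} over $X$ is a closed analytic subset $X^\sharp$ of the projectivization of a vector bundle on $X$, together with a smooth Zariski-open subset $X^\circ\subset X^\sharp$. We require $X^\circ\to X$ to be a submersion whose fibres are nonempty, connected, simply connected, and dense in the fibres of $X^\sharp$. Then $X^\sharp$ is irreducible, and embedded resolution gives a compact K\"ahler manifold $X_0\to X^\sharp$ that contains $X^\circ$. The pullback of an admissible family is admissible.

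An \emph{elementary enlargement} is a composite $X'\to X^\sharp\to X$ in which $X'$ is a compact K\"ahler manifold and the first map is bimeromorphic. An \emph{enlargement} is a finite composite of such maps. K\"ahler modifications and projectivized vector bundles are examples.

\begin{lemma}\label{lem:lift}
An enlargement $u\colon X'\to X$ is a fibration and induces an isomorphism on fundamental groups. For every holomorphic map $f\colon Z\to X$ from a compact K\"ahler manifold, there are an enlargement $v\colon Z'\to Z$ and a holomorphic map $f'\colon Z'\to X'$ with $uf'=fv$. If $f$ is a fibration, $f'$ can be chosen to be a fibration.
\end{lemma}

\begin{proof}
It suffices to treat an elementary enlargement. For the first assertion we may take $X'=X_0$ by bimeromorphic invariance, and we argue as in \cite[Lemma~1.5]{Nor}. Over a dense Zariski-open set $U\subset X$, the map $u$ is a proper submersion whose fibres contain those of $X^\circ$ as dense Zariski-open subsets. These fibres are connected and simply connected. Hence $\pi_1(u^{-1}U)\simeq\pi_1(U)$, and this group surjects onto $\pi_1(X_0)$. The kernel of $\pi_1(U)\to\pi_1(X)$ is normally generated by boundaries of small discs. These discs lift to $X^\circ$ by local sections, so $u_*$ is an isomorphism.

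The projection $Z\times_XX^\sharp\to X^\sharp$ sends a dense open set into $X^\circ$, so it lifts to a meromorphic map to $X_0$. Resolving it gives a map to $X_0$ from an elementary enlargement of $Z$. By elimination of indeterminacy, a sequence of blowups of $X_0$ along smooth centres maps holomorphically to $X'$. We lift through these blowups one at a time. If the image of the map is not contained in the centre, a modification of the source suffices. Otherwise we replace the source by the projectivized pullback of the normal bundle of the centre. When $f$ is a fibration the second case never occurs, and $f'$ is bimeromorphic to a base change of $f$.
\end{proof}

The next proof begins with a Stein factorization familiar from the theory of Shafarevich maps \cite{Kol}. It then uses the complete intersections of Hu and Wu \cite[Lemma~6]{HuW}, who follow a construction of OpenAI. Here we need to control every fibre.

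\begin{proposition}\label{prop:reduction}
Let $h\colon X\to R$ be a holomorphic map from a compact K\"ahler manifold to a projective variety. There are an enlargement $X'\to X$ and a fibration $p\colon X'\to S$ onto a smooth projective variety with the following properties. The map $p$ is an algebraic reduction, and $X'\to R$ factors through a morphism $S\to R$. The kernel $L$ of $\pi_1(X')\to\pi_1(S)$ is free abelian of finite rank, and it is the image of the fundamental group of a general fibre.
\end{proposition}

\begin{proof}
After modifying $X$, choose a holomorphic algebraic reduction $f\colon X\to B$, with $B$ smooth projective of dimension $n$, such that $h$ factors through a morphism $B\to R$. We may assume that $f$ is smooth over the complement $U$ of a simple normal crossings divisor. Let $K$ be the image in $G=\pi_1(X)$ of the fundamental group of a smooth fibre; it is a finitely generated normal subgroup. A very general fibre of an algebraic reduction is special \cite[Theorem~2.39]{Cam}, and special compact K\"ahler manifolds have virtually abelian fundamental group \cite[Theorem~1.1]{OAI}. Hence $K$ has a characteristic free abelian subgroup $L$ of finite index. Put
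\[
P=G/L,\qquad N=K/L,\qquad \wh X=\wt X/L .
\]

\emph{Step 1: a base with a proper $P$-action.} The homotopy sequence over $U$ gives a surjection $\pi_1(U)\to G/K$. Each meridian has finite order in $G/K$, because a positive power of it is the image of the boundary of a disc in $X$. Let $\Delta\subset B$ be a small polydisc adapted to the divisor. The group $\pi_1(\Delta\cap U)$ is abelian and generated by meridians, so its image in $G/K$ is finite. Since $\pi_1(f^{-1}(\Delta\cap U))$ surjects onto $\pi_1(f^{-1}\Delta)$, the latter has finite image in $P$.

Thus each component of the inverse image of $\Delta$ in $\wh X$ is proper over $\Delta$. The Stein factorizations of these components glue to a proper equivariant map $\wh X\to\wh B$ with connected fibres. Here $\wh B$ is normal, $P$ acts properly discontinuously, and $\wh B/P=B$. Over $U$ the space $\wh B$ is a principal $P/N$-covering, and the fundamental groups of the fibres of $\wh X\to\wh B$ have image $L$ in $G$.

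A power of any $P$-linearized line bundle descends to the quotient, since the stabilizers have bounded order. Ampleness descends along finite surjections. Consequently, if $\wh B_1\to\wh B$ is an equivariant proper map with a linearized relatively ample line bundle, then $\wh B_1/P$ is projective.

\emph{Step 2: a vector bundle on which $N$ acts faithfully.} Shrink $U$ to an Artin neighbourhood \cite[3.3]{Art}. Then $\pi_1(U)$ is an iterated extension of finitely generated free groups, so it is good in the sense of Serre \cite[I.2.6]{Ser}. The group $\Pi=P\times_{P/N}\pi_1(U)$ is an extension of $\pi_1(U)$ by $N$. By goodness it has a subgroup $\Pi'$ of finite index with $\Pi'\cap N=1$. The map
\[
(P\times\wt U)/\Pi'\longrightarrow(P\times\wt U)/\Pi=\wh B|_U
\]
is a finite equivariant covering, and $P$ acts freely on its source. By the Grauert--Remmert theorem it extends uniquely, hence equivariantly, to a finite normal cover of $\wh B$. Let $\mathcal F$ be the direct image of the structure sheaf of this cover. The group $N$ acts faithfully on its general fibre.

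Replace $\wh B$ by the canonical blowup that makes $\mathcal F$ locally free modulo torsion \cite{Ros}, followed by the canonical resolution \cite{BM}. Both are equivariant, and $\wh B/P$ remains projective. Modify $X$ so that $\wh X\to\wh B$ remains holomorphic. Now $\wh B$ is smooth and $\mathcal F$ is a vector bundle. The character of $N$ on its fibres is constant, so $N$ acts faithfully on all of them. An element of a stabilizer that acts trivially on the tangent space acts trivially on $\wh B$, and so lies in $N$. Therefore every nontrivial element of a stabilizer acts nonscalarly on $\mathcal O\oplus\mathcal F\oplus T_{\wh B}$.

\emph{Step 3: a complete intersection.} Put $E=(\mathcal O\oplus\mathcal F\oplus T_{\wh B})^{\oplus(2n+3)}$ and $e=\operatorname{rk}E-1$. The points of $\PP(E)$ with nontrivial stabilizer have codimension at least $2n+3$. Cut the projective variety $\PP(E)/P$ by $c=e-n-2$ general very ample divisors. The intersection $S$ has dimension $2n+2$, so it avoids these points, and it is smooth and connected. Its inverse image $\wh S\subset\PP(E)$ is a principal $P$-covering of $S$.

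Call a point of $\wh S$ critical if the differentials of the $c$ equations along the fibre $\PP^e$ are dependent there. Very ample sections generate $1$-jets at points with trivial stabilizer. For such a point, lying on $\wh S$ and being critical is a condition of codimension $c+(e-c+1)=e+1$ on the equations. For general equations the critical set thus has dimension at most $n-1$. Its complement $\wh S^\circ$ is submersive over $\wh B$.

Every fibre of $\wh S\to\wh B$ is cut out by $c$ forms in $\PP^e$, so it is nonempty and its components have dimension at least $n+2$. Hence $\wh S^\circ$ is dense in it. A general linear section of codimension $n$ meets every component and avoids the critical set. It is a smooth complete intersection surface, hence connected and simply connected. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Theorem~1.1.3]{HL}, every fibre of $\wh S^\circ\to\wh B$ is connected and simply connected.

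\emph{Step 4: the fibration.} By Step~3, $X^\sharp=(\wh X\times_{\wh B}\wh S)/P$ is an admissible family over $X$. Let $X'$ be its resolution $X_0$, and let $p\colon X'\to S$ be the projection. A general fibre of $p$ is a general fibre of $\wh X\to\wh B$. Thus $p$ is a fibration, and $p_*\colon G\to\pi_1(S)$ is surjective and kills $L$. The covering $\wh S$ gives a map $\pi_1(S)\to P$ whose composite with $p_*$ is the quotient map. Hence $\ker p_*=L$. The morphism $S\to B\to R$ gives the required factorization. Finally, the algebraic dimensions satisfy $a(X')\le a(X)+\dim X'-\dim X=\dim S$ \cite[Theorem~3.8]{Uen}, so $p$ is an algebraic reduction.
\end{proof}

We use the following result of Jiang and Li \cite[Proposition~4.1, Lemma~5.1 and Proposition~5.2]{JL}. Let $p\colon X\to S$ be a fibration from a compact K\"ahler manifold to a smooth projective variety. Suppose that $L=\ker p_*$ is free abelian and is the image of the fundamental group of a general fibre. Then $L\otimes\R$ underlies a real-polarizable variation of Hodge structure on $S$, and some class in $H^1(\pi_1(X),L\otimes\R)$ restricts to the inclusion on $L$. The restriction map is defined over $\Q$, so this class can be chosen rational.

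\begin{proposition}\label{prop:diagram}
Let $\bG$ be a K\"ahler diagram on a quiver without oriented cycles. There are a lattice $\bL\subset\bG$, a realization $(X_i)$ of $\bG$, a projective realization $(S_i)$ of $\bG/\bL$, and fibrations $p_i\colon X_i\to S_i$ as in Proposition~\ref{prop:reduction} that induce the quotient maps and commute with the arrows. Each $L_i\otimes\C$ underlies a polarizable complex variation on $S_i$, and some class in $H^1(G_i,L_i\otimes\Q)$ restricts to the inclusion on $L_i$.
\end{proposition}

\begin{proof}
Start from any realization, and treat each vertex $i$ after all targets of arrows leaving $i$. Those targets have already been replaced by enlargements. By Lemma~\ref{lem:lift}, all the maps leaving $X_i$ lift after an enlargement of $X_i$. Apply Proposition~\ref{prop:reduction} to the resulting map to $\prod_{a\colon i\to j}S_j$. This gives $p_i$ and the morphisms $S_i\to S_j$. The new universal covers are pullbacks of the old ones, so the equivariant maps lift as well. The kernels $L_i=\ker p_{i*}$ satisfy $\varphi_a(L_i)\subset L_j$. The remaining assertions, including the semisimplicity of $L_i\otimes\Q$, follow from the result just quoted.
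\end{proof}

\section{Twisted homology and abelian schemes}\label{sec:homology}

We describe a Hodge structure of given weight by the real operator $J$ that acts as $\sqrt{-1}(p-q)$ in type $(p,q)$. It has \emph{torus type} if its types are $(-1,0)$ and $(0,-1)$. A \emph{variation} means a rational variation of Hodge structure whose complexification is a polarizable complex variation. For rational objects, \emph{polarizable} always means polarizable over $\Q$.

Let $X$ be a compact K\"ahler manifold with fundamental group $G$. We use two standard facts. First, a polarizable complex variation is a direct sum of variations on irreducible local systems, and the variation on an irreducible local system is unique up to shift \cite[1.12--1.13]{Del87}. Second, for a variation $U$ of weight $w$, the space $H^1(X,U)$ has a functorial Hodge structure of weight $w+1$, given by the total type of harmonic forms. It is polarizable if $U$ is polarizable and $X$ is projective \cite[\S2]{Zuc}.

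A finite-dimensional semisimple quotient $\Lambda$ of $\Q G$ has \emph{Hodge type} on $X$ if every simple $\Lambda_\C$-module $U_\alpha$ underlies a polarizable complex variation. For $x\in\wt X$, let $\theta_x\in\Lambda_\C=\prod\End(U_\alpha)$ consist of the traceless parts of the operators of these variations at $x$. By uniqueness, $\theta_x$ is well defined and real. The first fact shows that the variations of weight $w$ on a $\Lambda$-module $U$ are exactly the families
\begin{equation}\label{eq:var}
J_x=\theta_x+r,\qquad r\in\End_\Lambda(U)\otimes\R,
\end{equation}
that define a Hodge structure of weight $w$ at one point. Indeed, such an $r$ is semisimple, and its eigenspaces are sums of shifts of the $U_\alpha$.

\begin{lemma}\label{lem:algebra}
Let $\Lambda$ have Hodge type, and fix $y\in\wt X$.
\begin{enumerate}
\item[(a)] The operators $\mu\mapsto\theta_x\mu-\mu\theta_y$ define a polarizable variation $\Lambda^y$ of weight zero on $\Lambda$.
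\item[(b)] A variation on a $\Lambda$-module is polarizable if its fibre at $y$ is polarizable.
\item[(c)] The centre of $\Lambda$ is a product of totally real fields and CM fields.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dagger$ be the adjoint for the flat Hermitian form on $U_\alpha$. The form $\sum_\alpha\tr(\mu\nu^\dagger|U_\alpha)$ polarizes the variation $\bigoplus_\alpha\Hom(U_{\alpha,y},U_\alpha)$. On $g,g'\in G$ its value is $\sum_\alpha\tr(gg'^{-1}|U_\alpha)$, which is rational. This proves (a). The action $\Lambda^y\otimes U_y\to U$ is a surjective morphism by \eqref{eq:var}, which proves (b). The characters satisfy $\chi_\alpha(g^{-1})=\overline{\chi_\alpha(g)}$ for every $\alpha$. Hence complex conjugation commutes with $\Aut(\C)$ on the character fields, which proves (c).
\end{proof}

Since $\Lambda$ is semisimple, the functor $H^1(G,-)$ on $\Lambda$-modules is representable. Write $H(G)$ for the representing module, which is the twisted homology $H_1(G,\Lambda)$, and $\tau\in H^1(G,H(G))$ for the universal class. If $\Lambda$ has Hodge type, the formula
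\begin{equation}\label{eq:hom}
H(G)\otimes\C=\bigoplus_\alpha U_\alpha\otimes H^1(X,U_\alpha)^*
\end{equation}
defines a variation of weight $-1$. It is independent of the shifts, and therefore real. By construction, the bijection $\Hom_\Lambda(H(G),U)\to H^1(X,U)$, $\kappa\mapsto\kappa\tau$, respects Hodge structures for every variation on a $\Lambda$-module $U$. In particular, $\tau$ has type $(0,0)$. If $X$ is projective, then $H(G)$ is polarizable, because it embeds in $\Lambda^y\otimes H^1(X,\Lambda^y)^*$.

Now fix a realization of a diagram $\bG$ without oriented cycles. A \emph{Hodge diagram} is a module $H$ with variations of a common weight on the $H_i$, such that each $\lambda_a\colon H_i\to f_a^*H_j$ is a morphism.

Let $\bA$ be a lattice such that each $A_i\otimes\C$ underlies a polarizable complex variation. Let $\Lambda_i$ be the image of $\Q G_i$ acting on the pullbacks of the $A_j\otimes\Q$ along all paths from $i$, including the trivial path. We call these algebras the \emph{coefficients generated by $\bA$}. They have Hodge type, and $\Lambda_j$-modules pull back to $\Lambda_i$-modules. The equations $\lambda_a\tau_i=\varphi_a^*\tau_j$ make the $H(G_i)$ into a module $H(\bG)$. It is a Hodge diagram, because $\varphi_a^*\tau_j$ has type $(0,0)$. The underlying module does not depend on the realization.

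Suppose that for each $i$ the inclusion of $A_i$ in $A_i\otimes\Q$ extends to a class on $G_i$. Then the inflation--restriction sequence
\[
0\to H^1(G_i/A_i,U)\to H^1(G_i,U)\to\Hom_{G_i}(A_i,U)\to0
\]
is exact for every $\Lambda_i$-module $U$. This gives an exact sequence of modules
\begin{equation}\label{eq:seq}
0\longrightarrow\bA_\Q\longrightarrow H(\bG)\longrightarrow H(\bG/\bA)\longrightarrow0,
\end{equation}
whose first map is the restriction of the $\tau_i$. If $\bA$ is split, the compatible classes $t_i$ define a retraction $H(\bG)\to\bA_\Q$.

The next lemma will allow us to change the realization.

\begin{lemma}\label{lem:rigid}
Let $X$ be smooth projective, and let $A$ be a finitely generated normal abelian subgroup of $G=\pi_1(X)$. Let $U$ be an irreducible complex representation of $G/A$. If some class $t\in H^1(G,U)$ restricts nontrivially to $A$, then $U$ underlies a polarizable complex variation on $X$.
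\end{lemma}

\begin{proof}
Multiplying the Higgs field of $U$ by $z$, with $|z|=1$, gives a continuous family of irreducible representations $U_z$ of $G$. Their cohomology is computed by the Dolbeault complex of the Higgs bundle \cite[Lemma~2.2]{Sim}, so its dimensions are independent of $z$. The spaces of $1$-cocycles therefore form a vector bundle, and a cocycle representing $t$ extends continuously to cocycles $t_z$ for $z$ near $1$.

If $A$ acted nontrivially on $U_z$, then $U_z^A=0$ by irreducibility. As $A$ is abelian, this would give $H^*(A,U_z)=0$, and hence $H^1(G,U_z)=0$, which is false. So $A$ acts trivially, and for $z$ near $1$ the map $t_z$ exhibits $U_z$ as a quotient of $A\otimes\C$. There are finitely many irreducible quotients up to isomorphism. By continuity of characters, $U_z\simeq U$ for all $z$ near $1$. A stable Higgs bundle with this property comes from a polarizable complex variation \cite[Lemma~4.1 and Corollary~4.2]{Sim}.
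\end{proof}

For a single group, Jiang and Li obtain a projective realization as a finite cover of an abelian scheme \cite[\S6]{JL}. For a diagram we must also produce the maps.

\begin{proposition}\label{prop:realize}
Let $\bL$ be a lattice in a diagram $\bE$, and let $(S_i,f_a)$ be a projective realization of $\bP=\bE/\bL$. Put $V=\bL_\Q$, and let
\[
0\longrightarrow V\longrightarrow H\longrightarrow\overline H\longrightarrow0
\]
be an exact sequence of polarizable Hodge diagrams of weight $-1$ on $(S_i)$, with $V$ of torus type. Let $\tau_i\in H^1(E_i,H_i)$ be compatible classes that restrict to the inclusion on $L_i$. Suppose that their images in $H^1(E_i,\overline H_i)$ come from classes $\bar\tau_i\in H^1(S_i,\overline H_i)$ of type $(0,0)$. Then $\bE$ has a projective realization $(Y_i)$ with morphisms $Y_i\to S_i$ inducing $\bE\to\bP$.
\end{proposition}

\begin{proof}
Polarizable variations form a semisimple category, so there are retractions of variations $\rho_i\colon H_i\to V_i$. Choose cocycles $t_i$ representing $\rho_i\tau_i$. Identify $\wt Y_i=\wt S_i\times V_{i,\R}$ with the total space of the holomorphic bundle $(V_i\otimes\mathcal O)/F^0$. The group $E_i$ acts holomorphically by
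\[
g(x,v)=(gx,\;gv+t_i(g)).
\]
Since $E_i$ is finitely generated, $t_i$ takes values in $\frac1nL_i$ for some $n$. The action embeds $E_i$ with finite index in $\frac1nL_i\rtimes P_i$. The quotient of $\wt Y_i$ by the latter group is a polarized abelian scheme over $S_i$, and so is projective; see the proof of \cite[Proposition~5.2]{JL}. Hence its finite cover $Y_i=\wt Y_i/E_i$ is projective.

For an arrow $a\colon i\to j$, the cocycle $s_a=t_j\varphi_a-\lambda_at_i$ vanishes on $L_i$ and descends to $P_i$. The morphism $\rho_j\lambda_a-\lambda_a\rho_i$ vanishes on $V_i$, so it induces a morphism $\kappa_a\colon\overline H_i\to f_a^*V_j$. Compatibility of the $\tau_i$ and injectivity of inflation give $[s_a]=\kappa_a\bar\tau_i$. Thus $[s_a]$ has type $(0,0)$, and the $(0,1)$-form part of its harmonic representative takes values in $V_j^{0,-1}=F^0$.

A real primitive $u_a\colon\wt S_i\to V_{j,\R}$ of that representative is therefore a holomorphic section of $f_a^*((V_j\otimes\mathcal O)/F^0)$. For a suitable constant of integration it satisfies $u_a(gx)=\varphi_a(g)u_a(x)+s_a(g)$. The map
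\begin{equation}\label{eq:map}
\wt Y_i\longrightarrow\wt Y_j,\qquad(x,v)\longmapsto\bigl(f_a(x),\;\lambda_av+u_a(x)\bigr)
\end{equation}
is then holomorphic and $\varphi_a$-equivariant.
\end{proof}

\section{Indecomposable modules and polarizations}\label{sec:linear}

Let $H$ be a Hodge diagram of weight $-1$ on a realization of $\bG$. Choose points $x_i\in\wt X_i$, and write $H$ also for the Hodge structure $\bigoplus_iH_{i,x_i}$, with operator $J$. In this section $\Lambda_i$ is the image of $\Q G_i$ in $\End(H_i)$. Let $\Omega\subset\End_\Q(H)$ be the algebra generated by the $\Lambda_i$ and the $\lambda_a$. Every finite-dimensional $\Omega$-module is a module over $\bG$.

\begin{lemma}\label{lem:fibre}
The algebra $\Omega$ is a polarizable Hodge substructure of $\End_\Q(H)$. Let $U$ be an $\Omega$-module with a Hodge structure for which $\Omega\otimes U\to U$ is a morphism. This structure extends to a Hodge diagram, functorially in $U$, and the diagram is polarizable if the Hodge structure is.
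\end{lemma}

\begin{proof}
Put $\delta=\operatorname{ad}J$. For $\mu\in\Lambda_j$ and $a\colon i\to j$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:delta}
\delta(\mu)=[\theta_{x_j},\mu],\qquad
\delta(\mu\lambda_a)=(\theta_{x_j}\mu-\mu\theta_{f_a(x_i)})\lambda_a .
\end{equation}
By Lemma~\ref{lem:algebra}(a), the spaces $\Lambda_j$ and $\Lambda_j\lambda_a$ are polarizable Hodge substructures. Hence so is the algebra they generate.

The operator $J'$ of $U$ preserves each $U_i$, and $J'-\theta_{x_i}$ commutes with $\Lambda_i$ there. By \eqref{eq:var}, the operators $J'_x=J'+\theta_x-\theta_{x_i}$ define a variation on $U_i$. The difference $J'_{f_a(x)}\lambda_a-\lambda_aJ'_x$ is the action of
\[
\delta(\lambda_a)+(\theta_{f_a(x)}-\theta_{x_j})\lambda_a-\lambda_a(\theta_x-\theta_{x_i})\in\Omega_\R .
\]
This element is zero, because it acts as zero on $H$. The last assertion is Lemma~\ref{lem:algebra}(b).
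\end{proof}

The \emph{Hodge group} of a Hodge structure is the smallest algebraic $\Q$-subgroup whose real Lie algebra contains $J$. It is connected, but it need not be reductive. For a connected $\Q$-group $T$ and $J\in\operatorname{Lie}T_\R$, call $(T,J)$ \emph{positive} if conjugation by $\exp(\pi J/2)$ is a Cartan involution of $T_\R$. The Hodge group of a polarizable Hodge structure is positive. Conversely, a Hodge structure defined by a rational representation of a positive pair is polarizable \cite[\S2]{Del72}. Positivity passes to quotients and to isogenous groups, and it is preserved by taking the product with a torus that is compact over $\R$. A positive group has a compact maximal torus over $\R$, so the complex conjugate of each of its complex representations is the dual.

\medskip
Suppose that the Hodge group $T$ of $H$ is reductive, and let $W\subset H$ be a $T$-stable submodule. We fix some notation for its indecomposable summands.

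Put $R=\End_\Omega(W)$. The image of $T$ in $\mathrm{GL}(W)$ normalizes $R^\times$. By \cite{Mos}, their product has a Levi subgroup over $\Q$ that contains this image. The Levi subgroup meets $R^\times$ in $R_0^\times$, where $R_0$ is a semisimple complement to $\rad R$. Thus $T$ normalizes $R_0$, and the kernel of the action of $T$ on $\Omega$ maps into $R_0^\times$. Being connected, $T$ commutes with the centre of $R_0$. The central idempotents give a $T$-stable decomposition
\[
W=\bigoplus_MM^{m(M)},\qquad R_0=\prod_M\Mat_{m(M)}(D(M)),
\]
over pairwise nonisomorphic indecomposable modules.

Fix one of them. Write $m=m(M)$ and $D=D(M)$, and let $K$ and $d$ be the centre and the index of $D$. The commutant of $\Mat_m(D)$ on $M^m$ is the central simple $K$-algebra $C=\End_D(M)$, which contains the image of $\Omega$. The action of $T$ on $C$ factors through the Hodge group of $\Omega$. Its image in $\Aut_K(C)$ is therefore positive. Let $T'$ be the identity component of the inverse image in $\operatorname{Res}_{K/\Q}\mathrm{SL}_1(C)$, and let $J^\circ\in\operatorname{Lie}T'_\R$ lift $\operatorname{ad}J$. Then $(T',J^\circ)$ is positive, and $r=J-J^\circ$ lies in $\Mat_m(D)_\R$.

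For each embedding $\sigma\colon K\to\C$ we obtain
\begin{equation}\label{eq:sigma}
M^m\otimes_{K,\sigma}\C=N_\sigma\otimes\C^{md},\qquad
J=J^\circ_\sigma\otimes1+1\otimes r_\sigma .
\end{equation}
Here the $N_\sigma$ are the indecomposable summands of $M\otimes\C$, and $J^\circ_\sigma$ is semisimple and traceless. We claim that
\begin{equation}\label{eq:unitary}
J^\circ_\sigma=0\quad\Longleftrightarrow\quad\text{every $G_i$ acts unitarily on $N_\sigma$.}
\end{equation}
If $J^\circ_\sigma=0$, then $\theta_{x_i}$ commutes with $\Lambda_i$ on $N_\sigma$ by \eqref{eq:delta}. Each irreducible constituent then has a single Hodge type, so it is unitary. Conversely, all $\theta_x$ vanish on unitary constituents. In that case \eqref{eq:delta} shows that $J^\circ_\sigma$ is an endomorphism of the indecomposable module $N_\sigma$. Being semisimple, it is scalar, and hence zero.

We need one arithmetic lemma. Its proof uses the standard description of division algebras over number fields by local indices \cite[Chapters~13 and~18]{Pie}. Note that a nonzero algebraic number whose conjugates are all purely imaginary generates a CM field.

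\begin{lemma}\label{lem:cm}
Let $D$ be a division algebra of index $d$ whose centre $K$ is a number field. Then $D$ contains a CM field in each of the following cases.
\begin{enumerate}
\item[(a)] The field $K$ is totally real and $d$ is even.
\item[(b)] The local indices of $D$ above $2$ are odd, and for some odd $m$ there is $y\in\Mat_m(D)$ whose reduced characteristic polynomial $\chi$ has only nonzero purely imaginary roots under every embedding of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ be the maximal totally real subfield of $K$. In case (b) we may assume that $K$ contains no CM field. The elementary symmetric functions of odd degree in the roots of $\chi$ then vanish, and those of even degree lie in $K_0$. Since $\chi(0)\ne0$, the degree $md$ is even. Thus $d$ is even, and $\chi$ is an even polynomial over $K_0$.

In both cases, let $2^e>1$ be the largest power of $2$ dividing $d$. Call a place $v$ of $K$ critical if $2^e$ divides the local index $d_v$. Critical places exist and are finite in number. It suffices to find, for each finite place $p$ of $K_0$ below a critical place, an element $a_p\in K_{0,p}^\times$ that is a nonsquare in $K_v$ for all critical $v\mid p$. Indeed, weak approximation then gives a totally negative $a\in K_0$ that is a nonsquare at every critical place. The algebra $D\otimes_KK(\sqrt a)$ has index $d/2$, so $K(\sqrt a)$ embeds in $D$. It contains the CM field $K_0(\sqrt a)$.

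In case (a) the existence of $a_p$ is clear. In case (b), a factorization of $\chi$ into coprime factors over $K_v$ defines idempotents in $\Mat_m(D)\otimes_KK_v$. The degrees of the factors are therefore divisible by $d_v$. Factor $\chi$ over $K_{0,p}$ into powers of distinct irreducible polynomials. Each power has degree divisible by $2^e$. Since $md/2^e$ is odd, an odd number of them have degree not divisible by $2^{e+1}$. Changing the sign of the variable permutes these, so it fixes one of them, say $\pi^k$. As $\pi(0)\neq0$, the degree of $\pi$ is even.

The place $p$ has odd residue characteristic, so every extension of $K_{0,p}$ of even degree contains a quadratic extension. For even residue degree, take the unramified one. Otherwise the ramification index is even and nonsquare units remain nonsquares, so some uniformizer becomes a square. Let $K_{0,p}(\sqrt{a_p})$ be a quadratic subfield of the field defined by $\pi$. Over it, $\pi^k$ is a product of two coprime factors of equal degree. This degree is not divisible by $2^e$, so $a_p$ is a nonsquare at every critical $v\mid p$.
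\end{proof}

The next proof alters a Hodge structure at its unitary places by means of a CM field. This device goes back to Shimura; see \cite[\S6]{Del71}.

\begin{proposition}\label{prop:split}
Let $0\to V\to H\to\overline H\to0$ be an exact sequence of Hodge diagrams of weight $-1$, with $V$ of torus type and $\overline H$ polarizable. The module $H$ has a direct summand $W_0\subset V$ that is a sum of pairwise nonisomorphic exceptional modules and has the following property. Both $H/W_0$ and $W_0\oplus H$ underlie polarizable Hodge diagrams of weight $-1$ for which the projection to $\overline H$ is a morphism with kernel of torus type.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibre} it suffices to construct Hodge structures compatible with that of $\Omega$. The unipotent radical of the Hodge group $T$ acts trivially on the polarizable structures $\Omega$ and $\overline H$. Replace $J$ by its projection to a Levi subgroup defined over $\Q$. This changes neither these two structures nor the Hodge numbers of $V$. We may thus assume that $T$ is reductive.

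Let $Z$ be the identity component of the kernel of $T$ on $\Omega\oplus\overline H$. It is reductive and commutes with $\Omega$. Write $H=H^Z\oplus W$, where $W$ is the sum of the nontrivial irreducible $Z$-submodules. Both terms are $T$-stable $\Omega$-modules, and $W\subset V$. The group $T/Z$ is isogenous to the Hodge group of $\Omega\oplus\overline H$, so $H^Z$ is polarizable.

Decompose $W$ as above. We claim that each $M^2$ underlies a polarizable Hodge diagram of torus type, and that so does $M$ if $m$ is odd and $M$ is not exceptional. The proposition follows by taking for $W_0$ one copy of each exceptional $M$ of odd multiplicity.

The eigenvalues of $J$ on $W$ are $\pm\sqrt{-1}$. By \eqref{eq:sigma}, either $J^\circ_\sigma=0$, or $J^\circ_\sigma$ has exactly two eigenvalues $c_\sigma\pm\sqrt{-1}$ with $c_\sigma$ purely imaginary. Put $c_\sigma=0$ and $\varepsilon_\sigma=1$ in the first case, and $\varepsilon_\sigma=0$ in the second.

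The group $\Aut(\C)$ permutes the isomorphism classes of the $T'_\C$-modules $N_\sigma$ compatibly with its action on embeddings. Hence there is a subfield $E\subset K$ such that these classes correspond bijectively to the restrictions $\sigma|_E$. Complex conjugation acts on the classes by duality, which commutes with $\Aut(\C)$. So $E$ is totally real or CM. The numbers $c_\sigma$ and $\varepsilon_\sigma$ depend only on $\sigma|_E$, and they define elements $c,\varepsilon\in E\otimes\R$.

Suppose that $\Mat_k(D)$ contains a CM field $F$. Choose $\iota\in F\otimes\R$ with $\iota^2=-1$, and on $M^k$ put
\[
J'=J^\circ-c+\varepsilon\iota .
\]
Checking at each $\sigma$ gives $J'^2=-1$. Since $J'-J^\circ$ commutes with $\Omega$, the operator $J'$ defines a Hodge structure of torus type compatible with $\Omega$. The algebra $E\otimes_\Q F$ is a product of CM fields, and $-c+\varepsilon\iota$ lies in the real Lie algebra of its torus $\{z:z\bar z=1\}$. This torus is compact over $\R$, and its action commutes with $T'$. Thus $J'$ comes from a positive pair and is polarizable. If $\varepsilon=0$, the same argument works for $k=1$ with $E$ in place of $E\otimes F$.

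Taking $F=\Q(\sqrt{-1})\subset\Mat_2(\Q)$ proves the claim for $M^2$. Now let $m$ be odd and $M$ not exceptional. We are done if $\varepsilon=0$ or if $D$ contains a CM field. By \eqref{eq:unitary}, the remaining possibility is that $K$ is totally real and $J^\circ_\sigma=0$ for some $\sigma$. Then $r_\sigma^2=-1$ and $\tr r_\sigma$ is real, so $md$ is even. Hence $d$ is even, and $D$ contains a CM field by Lemma~\ref{lem:cm}(a).
\end{proof}

\begin{proposition}\label{prop:parity}
Let $M$ be an exceptional module such that $D(M)$ has odd local index at every place above $2$. Then $M$ has even multiplicity in every polarizable Hodge diagram $H$ of weight $-1$.
\end{proposition}

\begin{proof}
The Hodge group $T$ is positive, so the notation above applies with $W=H$. Suppose that $m$ is odd. The $K$-linear determinant on $M^m$ maps $T$ onto a $\Q$-torus in $K^\times$ that is compact over $\R$. A nonzero rational element of its Lie algebra would generate a CM subfield of $K$. So the torus is trivial, and $r$ has reduced trace zero.

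Lift the image of $T$ in $\Aut_K(\Mat_m(D))$ to an isogenous connected subgroup $T''$ of $\operatorname{Res}_{K/\Q}\mathrm{SL}_m(D)$. Then $r\in\operatorname{Lie}T''_\R$ and $(T'',r)$ is positive. By \eqref{eq:unitary}, $J^\circ_\sigma=0$ for some $\sigma$. The weight is odd, so $r_\sigma$ is invertible. The polynomial $y\mapsto\det y_\sigma$ is therefore nonzero on $\operatorname{Lie}T''_\R$.

The conjugates of the Lie algebra of a compact maximal torus contain a nonempty open subset of $\operatorname{Lie}T''_\R$. Choose a rational element $y$ of this subset with $\det y_\sigma\ne0$. Its reduced norm is nonzero, and all its eigenvalues are purely imaginary. Lemma~\ref{lem:cm}(b) gives a CM subfield of $D$, a contradiction.
\end{proof}

\section{Representations of quivers}

For complex representations of $I$ we use the following facts \cite[\S\S1--3]{CB}. The difference $\dim\Hom-\dim\operatorname{Ext}^1$ is bilinear in the dimension vectors, with quadratic form $q$. The orbit of $N$ in the space of representations has codimension $\dim\operatorname{Ext}^1(N,N)$. If $N_1\oplus N_2$ has an orbit of maximal dimension, then $\operatorname{Ext}^1(N_1,N_2)=0$. Finally, by a lemma of Ringel, an indecomposable $N$ with $\End(N)\ne\C$ has a quotient $N'$ with $\End(N')=\C$ and $\operatorname{Ext}^1(N',N')\neq0$.

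Call a representation \emph{surjective} if all its maps are surjective. Its dimension vector is then monotone, and its quotients are surjective. Put
\[
k=\Q[z]/(z^4+z+1).
\]
The polynomial has no real root, has discriminant $229$ and has Galois group $S_4$. So $k$ is totally imaginary and contains no CM field.

\begin{lemma}\label{lem:quiver}
\begin{enumerate}
\item[(a)] Suppose that $q(d)>0$ for all monotone $d\ne0$. Then the underlying graph of $I$ is a forest, and every surjective rational representation is a direct sum of representations with endomorphism algebra $\Q$.
\item[(b)] Otherwise there is a rational representation $M$ with an action of $k$ such that $\End(M)/\rad=k$, and there are full lattices $A_i\subset M_i$ with $\lambda_a(A_i)=A_j$ for all arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluating $q$ on the indicator vector of a component shows that the component is a tree. A surjective complex representation $N$ with $\End(N)=\C$ satisfies $1-\dim\operatorname{Ext}^1(N,N)=q(\dim N)>0$, so it has no self-extensions. By Ringel's lemma, every surjective indecomposable complex representation is of this kind. Its orbit is open and thus contains a rational point. Rational representations that become isomorphic over $\C$ are isomorphic, and the assertion follows.

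(b) Suppose first that some component contains a cycle, oriented or not. Put $M_i=k$ and $A_i=\Z[z]$ on that component, and zero elsewhere. Let one arrow of the cycle act by the unit $z$, and all others by the identity. Then $\End(M)=k$.

Now let $I$ be a forest. Choose a monotone $d\neq0$ with $q(d)\le0$ and $\sum d_i$ minimal. The surjective representations of dimension $d$ with orbit of maximal dimension form a dense open set. They are indecomposable, since a decomposition with dimensions $d'$ and $d''$ would give $q(d)\ge q(d')+q(d'')>0$. Every orbit has codimension at least $1-q(d)>0$, so four general representations are pairwise nonisomorphic.

The quadruples of conjugates of representations over $k$ are Zariski dense among all quadruples. We can thus choose a surjective representation $M$ over $k$ whose four conjugates are indecomposable and pairwise nonisomorphic. Viewed over $\Q$, it satisfies $(\End(M)/\rad)\otimes\C=\C^4$, so $\End(M)/\rad=k$. Choose a lattice at one vertex of each tree. Extend the choice edge by edge, taking either the image lattice or a lattice that maps onto the given one.
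\end{proof}

\section{Proofs of Theorem A and its corollaries}

\begin{proof}[Proof of Theorem~A]
(a) Take $\bL$ and $p_i\colon X_i\to S_i$ from Proposition~\ref{prop:diagram}, and put $V=\bL_\Q$ and $\bP=\bG/\bL$. With the coefficients generated by $\bL$, sequence \eqref{eq:seq} reads
\[
0\longrightarrow V\longrightarrow H(\bG)\longrightarrow H(\bP)\longrightarrow0 .
\]
The coefficients have Hodge type on $S_i$, so by \eqref{eq:hom} the variation $H(G_i)$ is pulled back from $S_i$. Since $\wt X_i\to\wt S_i$ is surjective, $H(\bG)$ is a Hodge diagram on $(S_i)$. The map to $H(\bP)$ is a morphism, because it sends $\tau_i$ to the pullback of the universal class of $S_i$. The diagram $H(\bP)$ is polarizable, as the $S_i$ are projective.

The restriction of $\tau_i$ to a general fibre $F$ of $p_i$ has type $(0,0)$. It is thus a morphism of Hodge structures from $H_1(F,\Q)$ to a fibre of $H(G_i)$. Its image is $V_i$, because $\pi_1(F)$ maps onto $L_i$. Hence $V$ has torus type.

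Let $W_0$ be given by Proposition~\ref{prop:split}, and put $A_i=L_i\cap W_{0,i}$. Projecting the classes $\tau_i$ to the direct summand $W_0$ shows that the lattice $\bA$ is split. We now apply Proposition~\ref{prop:realize} twice.

First take $\bG/\bA$, with the lattice $\bL/\bA$ and the module $H(\bG)/W_0$. The images of the $\tau_i$ in this module vanish on $A_i$, so they descend to $G_i/A_i$. We obtain a projective realization of $\bG/\bA$ mapping to $(S_i)$. Each $A_i\otimes\C$ underlies a polarizable complex variation on it, by pullback from $S_i$. So $\bA$ is an obstruction lattice.

Next take $\bA\rtimes\bG$, with the lattice $\bA\times\bL$, the module $W_0\oplus H(\bG)$ and the cocycles $(b,g)\mapsto(b,\tau_i(g))$. This shows that $\bA\rtimes\bG$ is projective.

(b) Let $\bA$ be the obstruction lattice, and use the coefficients that it generates. By definition they have Hodge type on a projective realization of $\bG/\bA$. By Proposition~\ref{prop:parity}, $M$ has even multiplicity in $H(\bG/\bA)$.

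Suppose that $\bG$ also has a projective realization. Since $\bA$ is split, Lemma~\ref{lem:rigid} applies to every irreducible summand of each $A_i\otimes\C$. The same coefficients therefore have Hodge type on this realization, and $M$ has even multiplicity in $H(\bG)$. But \eqref{eq:seq} splits, so $H(\bG)\simeq\bA_\Q\oplus H(\bG/\bA)$, and $M$ occurs exactly once in $\bA_\Q$. This contradicts the Krull--Schmidt theorem.
\end{proof}

We shall use two observations about an obstruction lattice $\bA$.
\begin{enumerate}
\item[(i)] If $\varphi_a(G_i)$ has finite index in $G_j$, then $\lambda_a\colon A_i\otimes\Q\to A_j\otimes\Q$ is surjective. Indeed, an element $b=\varphi_a(g)\in A_j$ acts trivially on $A_j$, so compatibility gives $b=t_j(b)=\lambda_at_i(g)$ for any representing cocycles.
\item[(ii)] No indecomposable summand $M$ of $\bA_\Q$ has $\End(M)\simeq\End_{G_i}(U)$ for a simple submodule $U$ of some $A_i\otimes\Q$. Indeed, the centre of $\End_{G_i}(U)$ is totally real or CM by Lemma~\ref{lem:algebra}(c), whereas $M$ is exceptional.
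\end{enumerate}

\begin{proof}[Proof of Corollary~B]
Let $\bA$ be an obstruction lattice. In case (1), observation (i) shows that $\bA_\Q$ is a sum of modules $U\to0$ with $U$ simple over $G_1$, and modules $\operatorname{id}\colon U\to U$ with $U$ simple over $G_2$. In case (2), it is a sum of modules $0\to U$ with $U$ simple. In case (3), $G_2$ acts trivially on the semisimple module $A_2\otimes\Q$, so $\bA_\Q$ is a sum of modules of these three kinds. In each case $\bA=0$ by (ii), and $\varphi$ is projective.

Suppose that $\varphi$ is induced by a fibration, and follow the proof of Theorem~A(a). By Lemma~\ref{lem:lift}, the map $X_1\to X_2$ of Proposition~\ref{prop:diagram} can be taken to be a fibration. Then $f_a\colon\wt S_1\to\wt S_2$ is surjective. Since $\bA=0$, the projective realization is given by \eqref{eq:map}.

The images in $S_1$ of the general fibres of $X_1\to X_2$ define a meromorphic map from $X_2$ to a Chow variety of $S_1$. This map factors through the algebraic reduction $p_2$. Hence a general fibre of $p_1$ maps onto a general fibre of $p_2$. A surjection of compact complex manifolds has image of finite index on fundamental groups, so $\lambda_a\colon V_1\to V_2$ is surjective. Thus $Y_1\to Y_2$ is surjective.

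By \eqref{eq:map}, its fibre over the class of $(s,v)$ is connected if $f_a^{-1}(s)/\ker\varphi$ is connected. For general $s\in\wt S_2$, the inverse image of $s$ in $\wt X_2$ is connected, since the fibre group of $p_2$ maps onto $L_2$. Its inverse image in $\wt X_1/\ker\varphi=X_1\times_{X_2}\wt X_2$ is then connected too, and it maps onto $f_a^{-1}(s)/\ker\varphi$. So the general fibre of $Y_1\to Y_2$ is connected. By Stein factorization, all fibres are connected.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Suppose that $q$ is positive on nonzero monotone vectors, so that $I$ is a forest. Let $\bA$ be an obstruction lattice in a K\"ahler diagram of epimorphisms, and suppose that $\bA_\Q$ has an indecomposable summand $M$. Its maps are surjective by (i).

Form the graph whose vertices are the nonzero isotypic components of the $M_i$, with an edge over $a$ whenever $\lambda_a$ maps one component nontrivially to another. Pullback along an epimorphism keeps simple modules simple, and nonisomorphic ones nonisomorphic. So the graph maps locally injectively to $I$. It is connected because $M$ is indecomposable, and it therefore embeds as a subtree. Thus each nonzero $M_i$ is isotypic, and the $\varphi_a$ identify the images of the corresponding $\Q G_i$ with one simple algebra $\Lambda$. This algebra acts by endomorphisms of the underlying representation of $I$.

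By Lemma~\ref{lem:quiver}(a), that representation is $\bigoplus_\nu N_\nu\otimes U_\nu$, where the $N_\nu$ are pairwise nonisomorphic, $\End(N_\nu)=\Q$, and the $U_\nu$ are vector spaces. By the Wedderburn--Malcev theorem, we may choose the decomposition so that $\Lambda\subset\prod_\nu\End(U_\nu)$. Indecomposability gives $M=N\otimes U$ with $U$ simple over $\Lambda$. Hence $\End(M)=\End_\Lambda(U)$, contrary to (ii). So $\bA=0$ and the diagram is projective.

If the condition on $q$ fails, take $M$ and $A_i$ from Lemma~\ref{lem:quiver}(b). A square root of $-1$ in $k\otimes\R$ makes the $M_{i,\R}/A_i$ into complex tori that realize the diagram of epimorphisms $(A_i)$. We conclude as Voisin does \cite{Voi}. A projective realization would give a polarizable Hodge structure of torus type on $M=\bigoplus_iH_1(A_i,\Q)$, with $J\in\End(M)_\R$. On the nonzero quotient $M/(\rad\End M)M$, the operator $J$ acts through $k\otimes\R$. The Hodge group of this quotient is then a nontrivial $\Q$-torus in $k^\times$ that is compact over $\R$. A nonzero rational element of its Lie algebra generates a CM subfield of $k$, which is impossible.
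\end{proof}

\begin{proof}[Proof of Corollary~D]
Put $F=\Q(\sqrt2)$ and $K=kF$. The Galois closure of $K$ has group $S_4\times\Z/2$. The subfields of $K$ are thus $\Q$, $F$, $k$ and $K$, and none is CM. Let $B$ be the quaternion algebra over $F$ ramified at $(\sqrt2)$ and at one real place. The polynomial $z^4+z+1$ is irreducible modulo $2$ and has no real root, so $K$ splits $B$. Hence $K$ embeds as a maximal subfield of $\End_B(U)$, where $U=B^2$.

Choose a torsion-free arithmetic subgroup $\Gamma\subset\mathrm{SL}_1(B)$, with compact Shimura curve $C=\mathbb H/\Gamma$, and a full lattice $L\subset U$ stable under $\Gamma$ and $z$. Write $U_\R=U'\oplus U''$ according to the split and the ramified real place. The uniformizing variation gives complex structures on $U'$. The group $\Gamma$ acts on $U''$ through a compact group, and we give $U''$ a constant complex structure from $K\otimes_F\R\simeq\C^2$. This defines a real-polarizable variation of torus type on which $z$ acts by a morphism. The torus bundle $Y=(\mathbb H\times U_\R)/(L\rtimes\Gamma)$ is K\"ahler, with the sum of the flat polarization and a K\"ahler form of $C$ as K\"ahler form. The holomorphic map
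\[
Y\times_CY\longrightarrow Y^4,\qquad(u,v)\longmapsto(u,\;v,\;u+v,\;u+zv)
\]
induces an injection $G_1=L^2\rtimes\Gamma\to G_2=(L\rtimes\Gamma)^4$.

Restrict it to subgroups $G_1'\to G_2'$ of finite index, and let $\bA$ be the intersection with $L^2\to L^4$. This lattice is split. The quotient diagram is realized by finite covers of the diagonal $C\to C^4$, on which $\bA_\Q$ carries a variation. By Borel density, every subgroup of finite index in $\Gamma$ spans $B$ over $\Q$. An endomorphism of $\bA_\Q$ therefore consists of four $B$-linear endomorphisms of $U$ that together preserve the image of $U^2$. They must be equal and commute with $z$, so $\End(\bA_\Q)=K$. The part coming from $U''$ is a unitary summand. Thus $\bA_\Q$ is exceptional with commutative endomorphism algebra, and Theorem~A(b) shows that $G_1'\to G_2'$ is not projective.
\end{proof}

\end{document}
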